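\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\stmd}{\underline{\operatorname{mod}}}
\newcommand{\Db}{\operatorname{D}^{\rm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\rdim}{\operatorname{repdim}}
\newcommand{\wdim}{\operatorname{wrepdim}}
\newcommand{\cok}{\operatorname{Cok}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Weak representation dimension is not computable]
{Weak representation dimension and Rouquier dimension are not computable}
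\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification (2020): 16E10, 16E35, 16G20,
18G80, 03D35.}

\begin{abstract}
Over any field, there is no algorithm which computes the weak
representation dimension of a finite-dimensional algebra, or the Rouquier
dimension of its bounded derived category. This holds already for algebras
of global dimension three with four simple modules. Over an uncountable
field, the dimension of the stable category of a symmetric algebra, which
gives Rouquier's lower bound for the representation dimension, is not
computable either.
\end{abstract}

\maketitle


\section{Introduction and main result}


Fix a field $k$, and write $D = \Hom_k(-,k)$.
Auslander's {\it representation dimension} $\rdim(A)$ of a
finite-dimensional $k$-algebra $A$ is the least global dimension of
$\End_A(M)$, where $M$ runs through the generator-cogenerators of $A$.
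For $d \geq 3$, one has $\rdim(A) \leq d$ precisely if there is a
generator-cogenerator $M$ such that each module $X$ has a resolution
\[
0 \to M_{d-2} \to \cdots \to M_0 \to X \to 0
\]
with $M_i \in \add(M)$ which stays exact under $\Hom_A(M,-)$, see \cite{A1}
and \cite[Lemma 2.1]{EHIS}.

Rouquier introduced two relatives of this invariant \cite{R1}, \cite{R2}.
The {\it weak representation dimension} $\wdim(A)$ is the least $d \geq 2$
for which some module $M$ has the following property: each module is a direct
summand of $H^0(C)$ for a complex $C$ in $\add(M)$ which lives in $d-1$
consecutive degrees and has no other cohomology.
For an object $G$ of a triangulated category $\mathcal T$, let
$\langle G \rangle_m$ consist of the direct summands of objects which are
built by extensions from $m$ finite sums of shifts of $G$.
The {\it dimension} $\dim \mathcal T$ is the least $d$ such that
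$\mathcal T = \langle G \rangle_{d+1}$ for some $G$.
We apply this to the bounded derived category $\Db(A)$ and to the stable
category $\stmd(\Lambda)$ of a self-injective algebra $\Lambda$.
If such a $\Lambda$ has Loewy length $\ell \geq 2$, then by \cite{A1} and
\cite{R1}
\begin{equation}\label{chain}
\dim \stmd(\Lambda) + 2 \leq \wdim(\Lambda) \leq \rdim(\Lambda) \leq \ell.
\end{equation}

Erdmann, Holm, Iyama and Schr\"oer \cite{EHIS} used radical embeddings to
show that special biserial algebras have representation dimension at most
three, and hence finite finitistic dimension \cite{IT}.
Much has been settled since then.
The representation dimension, which is always finite \cite{I}, is unbounded
\cite{R1}.
According to recent preprints, it is at most three for all tame algebras
\cite{CCWX}, and the finitistic dimension can be infinite \cite{OA}.
But a difficulty pointed out in \cite{EHIS} has remained: there is no general
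way to determine any of these dimensions.
For an upper bound one has to guess a module.
Lower bounds usually come from \eqref{chain} or from Oppermann's families of
modules \cite{O}, and so they are really bounds for Rouquier's invariants.
For computations of $\dim \Db(A)$ we refer to \cite{KK}, \cite{EL} and
\cite{E}.

We show that for Rouquier's invariants no general method exists.
Call $A = kQ/\mathfrak a$ {\it layered of length $n$} if $Q$ has vertices
$0,1,\ldots,n$, each arrow goes from some $i-1$ to $i$, and $\mathfrak a$ is
an admissible ideal.
Then $\gldim(A) \leq n$, so $\dim \Db(A) \leq n$ and $\wdim(A) \leq n+2$.
The trivial extension $T(A) = A \ltimes DA$ is a symmetric algebra of Loewy
length at most $n+2$, to which \eqref{chain} applies.
It is undecidable whether these elementary bounds are attained:

\begin{Thm}\label{mainthm}
Let $n \geq 3$.
For none of the following conditions is there an algorithm which decides it
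for all layered algebras $A$ of length $n$, given by a quiver and relations
with integer coefficients:
\begin{itemize}
\item[(1)] $\wdim(A) \leq n+1$;
\item[(2)] $\wdim(T(A)) \leq n+1$;
\item[(3)] $\dim \Db(A) \leq n-1$;
\item[(4)] $\dim \stmd(T(A)) \leq n-1$, where here $k$ is assumed to be
uncountable.
\end{itemize}
\end{Thm}

In particular, one cannot compute the dimension of a derived category which
is given by a full strong exceptional collection of four objects.
We have not been able to decide whether $\rdim$ itself is computable.
The proof gives the following alternative.

\begin{Cor}\label{maincor}
Over each field, at least one of the following holds:
\begin{itemize}
\item[(1)] No algorithm computes $\rdim(T(A))$ for all layered algebras $A$
of length three with integer relations;
\item[(2)] There is a symmetric algebra $\Lambda$ with $\rdim(\Lambda) = 5$,
$\wdim(\Lambda) \leq 4$ and $\dim \stmd(\Lambda) \leq 2$.
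\end{itemize}
\end{Cor}

Theorem \ref{mainthm} rests on a purely algebraic statement, which relates
these dimensions to nilpotence in a quadratic algebra.

\begin{Thm}\label{thm2}
Let $S$ be an algebra, possibly of infinite dimension, given by finitely many
generators and homogeneous quadratic relations.
Let $c$ be one of the generators, and let $n \geq 3$.
Then there is an explicit layered algebra $A = A_n(S,c)$ of length $n$ and
global dimension $n$ with the following properties:
\begin{itemize}
\item[(1)] If $c$ is nilpotent in $S$, then $\wdim(A)$ and $\wdim(T(A))$ are
at most $n+1$, and $\Db(A)$ and $\stmd(T(A))$ have dimension at most $n-1$;
\item[(2)] If $c^3$ has non-zero trace on some finite-dimensional $S$-module,
then
\[
\wdim(A) = \wdim(T(A)) = \rdim(T(A)) = n+2
\]
and $\dim \Db(A) = n$.
If moreover $k$ is uncountable, then $\dim \stmd(T(A)) = n$.
\end{itemize}
\end{Thm}

Part (2) is an application of Oppermann's method.
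The main point is part (1), which uses the criterion below.
A short exact sequence is {\it $M$-exact} if it stays exact under
$\Hom(M,-)$.
We say that an algebra satisfies $(V_n)$ if it has a module $M$ such that the
Yoneda product of any $n$ composable $M$-exact sequences is zero in $\Ext^n$.

\begin{Prop}\label{criterion}
A layered algebra $A$ of length $n \geq 2$ satisfies $(V_n)$ if and only if
$\dim \Db(A) \leq n-1$.
In this case $\wdim(A) \leq n+1$ and $\wdim(T(A)) \leq n+1$.
\end{Prop}

Undecidability results are known for homological invariants of finitely
presented graded algebras \cite{An}, and for equivalence problems of semifree
dg algebras \cite{MR}.
These concern algebras of infinite dimension.
For a layered algebra, all extension groups between given modules can be
computed.
The undecidability comes from the fact that the invariants above refer to
modules of all dimensions at once.

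Section \ref{sec:criterion} establishes Proposition \ref{criterion}.
The algebras $A_n(S,c)$ are defined in Section \ref{sec:construction}, and
Theorem \ref{thm2} is proved in Section \ref{sec:thm2}.
Turing machines enter only in Section \ref{sec:main}, where we deduce
Theorem \ref{mainthm} and Corollary \ref{maincor}.
Section \ref{sec:example} treats a small case.

Modules are left modules, of finite dimension unless stated otherwise.
Maps and paths are composed from right to left.
For a representation $X$ of a quiver, $X_i = e_iX$ is its space at the
vertex $i$.


\section{Proof of Proposition \ref{criterion}}\label{sec:criterion}


We start with two known facts.
The first is the ghost lemma, compare \cite{C} and \cite{R2}.

\begin{Lem}\label{ghost}
In a triangulated category, let $X$ be a direct summand of an object which is
built by extensions from $n$ objects of $\add(G)$.
Let $f_1,\ldots,f_n$ be composable morphisms such that $f_1$ starts in $X$
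and $\Hom(G,f_i) = 0$ for all $i$.
Then $f_n \cdots f_1 = 0$.
\end{Lem}

\begin{proof}
The case $n=1$ is clear.
For $n>1$ we may assume that there is a triangle $G' \to X \to X' \to G'[1]$
with $G' \in \add(G)$ and with $X'$ built from $n-1$ objects.
Then $f_1$ factors through a morphism $f'$ starting in $X'$.
Apply induction to $f_2f', f_3, \ldots, f_n$.
\end{proof}

A functor $\md(\Lambda) \to \md(k)$ is {\it coherent} if it is the cokernel
of a morphism between functors of the form $\Hom_\Lambda(Z,-)$.
Coherent functors are closed under finite direct sums, kernels, images and
cokernels \cite{A2}.
In particular, each functor obtained by these operations from the functors
$X \mapsto eX$, with $e$ an idempotent, is coherent.

\begin{Lem}\label{coherent}
For finitely many coherent functors there is a module $M$ such that all of
them send $M$-exact sequences to short exact sequences.
\end{Lem}

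\begin{proof}
Taking direct sums, it suffices to treat one functor $F$.
There is an exact sequence $Z \to Z' \to Z'' \to 0$ which induces an exact
sequence
\[
0 \to \Hom_\Lambda(Z'',-) \to \Hom_\Lambda(Z',-) \to \Hom_\Lambda(Z,-)
\to F \to 0.
\]
Put $M = Z \oplus Z' \oplus Z''$ and evaluate on an $M$-exact sequence.
This gives an exact sequence of four complexes.
The first three are acyclic, hence so is the last.
\end{proof}

Note that $(V_n)$ remains true if one adds direct summands to $M$.

\begin{Lem}\label{weak}
If an algebra $\Lambda$ satisfies $(V_n)$ with $n \geq 2$, then
$\wdim(\Lambda) \leq n+1$.
\end{Lem}

\begin{proof}
Choose $M$ as in $(V_n)$, and such that it is a generator-cogenerator.
Starting with a module $X = X^0$, right $\add(M)$-approximations give
$M$-exact sequences $0 \to X^{i+1} \to M_i \to X^i \to 0$.
Let $C$ be the complex $M_{n-1} \to \cdots \to M_0$ with $M_0$ in degree
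zero.
In the triangle
\[
X^n[n-1] \to C \to X \to X^n[n]
\]
the last morphism is, up to sign, a product of $n$ of these sequences.
So it is zero, and $C \to X$ has a section in $\Db(\Lambda)$.

Take a quasi-isomorphism $C \to I$, where $I$ is a complex of injectives in
degrees $\geq 1-n$, and let $Z \subseteq I^0$ be the module of cocycles.
The section is represented by a chain map $X \to I$.
Thus $Z \to H^0(I) = X$ splits.
The cone of the quasi-isomorphism from $C$ to
$I^{1-n} \to \cdots \to I^{-1} \to Z$ is an exact sequence
\[
0 \to M_{n-1} \to M_{n-2} \oplus I^{1-n} \to \cdots \to M_0 \oplus I^{-1}
\to Z \to 0.
\]
This is a resolution of $Z$ by $n$ modules in $\add(M)$.
\end{proof}

\begin{Lem}\label{derived}
Let $\gldim(\Lambda) \leq n$.
Then $\Lambda$ satisfies $(V_n)$ if and only if
$\dim \Db(\Lambda) \leq n-1$.
\end{Lem}

\begin{proof}
Suppose that $\Db(\Lambda) = \langle G \rangle_n$, where $G$ is a bounded
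complex of projectives.
The functors $H^j\Hom_\Lambda(G,-)$ on $\md(\Lambda)$ are coherent, and
almost all of them are zero.
Choose $M$ for them by Lemma \ref{coherent}.
Then the class $X \to Y[1]$ of an $M$-exact sequence is annihilated by
$\Hom(G[j],-)$ for all $j$.
Now Lemma \ref{ghost} gives $(V_n)$.

Conversely, let $M$ be as in $(V_n)$.
Let $G'$ be the cone of a projective presentation $P' \to P$ of $M$, and put
$G = \Lambda \oplus G'$.
Given $X = Y_0$ in $\Db(\Lambda)$, choose triangles
\[
G_i \to Y_i \stackrel{f_i}{\longrightarrow} Y_{i+1} \to G_i[1]
\qquad (0 \leq i < n)
\]
such that $G_i$ is a finite sum of shifts of $G$ and $\Hom(G[j],f_i) = 0$ for
all $j$.
This is possible because $\bigoplus_j \Hom(G[j],Y_i)$ is finite-dimensional.
By the octahedral axiom, $X \in \langle G \rangle_n$ will follow from
$f_{n-1} \cdots f_0 = 0$.

Since $H^*(f_i) = 0$, we have exact sequences
\begin{equation}\label{einv}
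0 \to H^{j-1}(Y_{i+1}) \to H^j(G_i) \to H^j(Y_i) \to 0.
\end{equation}
They are $M$-exact.
Indeed, a map $M \to H^j(Y_i)$ gives a morphism $P[-j] \to Y_i$ which extends
to $G'[-j]$.
The extension lifts to $G_i$, and the lift induces the required map
$M \to H^j(G_i)$.

Now put $X_0 = X$ and choose triangles $P_i \to X_i \to X_{i+1} \to P_i[1]$,
where $P_i$ is a finite sum of shifted projectives and
$H^*(P_i) \to H^*(X_i)$ is onto.
The modules $H^j(X_n)$ are $n$-th syzygies, hence projective.
So $X_n$ is a sum of shifted projectives as well.
For $P_i$ and for $X_n$, morphisms to any object are the same as maps on
cohomology.

Starting with $g_0 = 1_X$, we obtain morphisms of triangles
\[
\xymatrix{
P_i \ar[r] \ar[d] & X_i \ar[r] \ar[d]^{g_i} & X_{i+1} \ar[r]
\ar[d]^{g_{i+1}} & P_i[1] \ar[d] \\
G_i \ar[r] & Y_i \ar[r]^{f_i} & Y_{i+1} \ar[r] & G_i[1],
}
\]
since $f_i$ annihilates each morphism from $P_i$.
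On cohomology they give a chain map from a projective resolution of $H^j(X)$
to the $n$-fold extension spliced from the sequences \eqref{einv}.
The class of this extension is zero by $(V_n)$.
Hence the cocycle $H^*(g_n)$ factors through
$H^*(X_n) \to H^*(P_{n-1}[1])$, and therefore $g_n$ factors through
$X_n \to P_{n-1}[1]$.
So the composite $X \to X_{n-1} \to X_n \to Y_n$ is zero.
This composite is $f_{n-1} \cdots f_0$.
\end{proof}

We shall compute products with the bar complex.
Let $\Lambda = \Lambda_0 \oplus J$, where $J$ is the radical and the
subalgebra $\Lambda_0$ is a product of copies of $k$.
Then $\Ext^*_\Lambda(X,Y)$ is the cohomology of the complex with terms
\[
C^i(X,Y) = \Hom_{\Lambda_0}(J^{\otimes i} \otimes X, Y),
\]
where the tensor products are over $\Lambda_0$.
Consider exact sequences
\begin{equation}\label{seqs}
\varepsilon_i: \quad 0 \to X^i \to E^i \to X^{i-1} \to 0
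\qquad (1 \leq i \leq n).
\end{equation}
A $\Lambda_0$-linear section $\sigma_i: X^{i-1} \to E^i$ gives the cocycle
$\xi_i(a) = a\sigma_i - \sigma_i a: X^{i-1} \to X^i$ for $a \in J$.
Up to sign, the product $\varepsilon_n \cdots \varepsilon_1$ is represented
by
\[
a_n \otimes \cdots \otimes a_1 \mapsto \xi_n(a_n) \cdots \xi_1(a_1).
\]

\begin{Lem}\label{graded}
Let $\Lambda = \Lambda_0 \oplus \cdots \oplus \Lambda_n$ be a graded algebra
with $\Lambda_0$ a product of copies of $k$.
Let $\Lambda'$ be the triangular matrix algebra whose modules are the graded
$\Lambda$-modules concentrated in degrees $0,\ldots,n$.
If $\Lambda'$ satisfies $(V_n)$, then so does $\Lambda$.
\end{Lem}

\begin{proof}
Filter each $\Lambda$-module $X$ by the submodules $\Lambda_{\geq s}X$.
The associated graded module $\gr X$ is a $\Lambda'$-module.
Let $M'$ be a module as in $(V_n)$ for $\Lambda'$.
Choose $M$ by Lemma \ref{coherent} for the coherent functors
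$X \mapsto \Lambda_{\geq s}X$ and $X \mapsto \Hom_{\Lambda'}(M',\gr X)$.
Let the sequences \eqref{seqs} be $M$-exact.
Then the sequences $\gr \varepsilon_i$ are exact and $M'$-exact, and we can
choose sections $\sigma_i$ which preserve the filtrations.

Identify $X^i$ with $\gr X^i$ as filtered $\Lambda_0$-modules.
Then cochains decompose according to their internal degree.
The differential of $C^*(X^0,X^n)$ has the form $d = d_0 + d_+$, where $d_0$
is the differential for the graded modules and $d_+$ raises the internal
degree.
The cochains of internal degree zero, with the differential $d_0$, form the
bar complex of $\Lambda'$.
Each $\xi_i$ has only components of degree $\geq 0$, and its component of
degree zero represents $\gr \varepsilon_i$.

Now $J^{\otimes n} \otimes X^0$ lives in degrees $\geq n$, and $X^n$ lives in
degrees $\leq n$.
So $C^n(X^0,X^n)$ is zero in positive internal degrees.
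Thus the product $\xi$ of the $\xi_i$ equals the product of their components
of degree zero.
By assumption $\xi = d_0h$ for some $h$ of degree zero.
Since $d_+h = 0$, we get $\xi = dh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Lemmas \ref{weak} and \ref{derived}, only the assertion on $T = T(A)$
remains.
Grade $A$ by path length, and grade $T$ by placing $D(A_s)$ in degree
$n+1-s$.
Then $e_jT_se_i = 0$ unless $j - i \equiv s$ modulo $n+1$.
So the category of graded $T$-modules is the product of $n+1$ copies of the
category of modules over the repetitive category $\widehat A$.
Here $\widehat A$ has the integers as objects, and
$\widehat A(i,j) = e_jT_{j-i}e_i$, where the indices of the idempotents are
read modulo $n+1$.

Put $\Lambda = T/T_{n+1}$.
The algebra $\Lambda'$ of Lemma \ref{graded} is a product of algebras $W$,
each given by $n+1$ consecutive objects of $\widehat A$.
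We have $\gldim(W) \leq n$.
The symmetrizing form of $T$ identifies $\widehat A(j,i+n+1)$ with
$D\widehat A(i,j)$, so $\widehat W \cong \widehat A$.
For an algebra of finite global dimension, the bounded derived category is
equivalent to the stable category of the repetitive category, by Happel's
theorem \cite[Chapter II]{H}.
Hence $\Db(W) \simeq \Db(A)$.

By Lemma \ref{derived} each $W$ satisfies $(V_n)$, and so does their product
$\Lambda'$.
Lemmas \ref{graded} and \ref{weak} give $\wdim(\Lambda) \leq n+1$.
Finally, $T_{n+1}$ lies in the socle of the self-injective algebra $T$.
So each $T$-module is the direct sum of a projective module and a
$\Lambda$-module, and $\wdim(T) \leq n+1$.
\end{proof}


\section{Construction of the algebras}\label{sec:construction}


Let $A = kQ/\mathfrak a$ be layered of length $n$.
Write $V_i$ for the span of the arrows from $i-1$ to $i$, and put
$R_i = \mathfrak a \cap (V_{i+1} \otimes V_i)$ and
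\[
K = \bigcap_{i=1}^{n-1} V_n \otimes \cdots \otimes V_{i+2} \otimes R_i
\otimes V_{i-1} \otimes \cdots \otimes V_1.
\]
For $A$-modules $X$ and $Y$, an element
\[
\Phi = \sum v_n \otimes \cdots \otimes v_1 \otimes \phi
\in K \otimes \Hom_k(Y_n,X_0)
\]
is called a {\it cycle for $(X,Y)$} if
\begin{equation}\label{cycle}
\sum v_n \otimes \cdots \otimes v_2 \otimes v_1\phi = 0
\quad \text{and} \quad
\sum v_{n-1} \otimes \cdots \otimes v_1 \otimes \phi v_n = 0.
\end{equation}
Here $v_1$ acts as a map $X_0 \to X_1$, and $v_n$ acts as a map
$Y_{n-1} \to Y_n$.

\begin{Lem}\label{top}
The space of cycles for $(X,Y)$ is dual to $\Ext^n_A(X,Y)$.
Up to sign, the value of a cycle $\Phi$ for $(X^0,X^n)$ on the product of the
sequences \eqref{seqs} is
\[
\sum \tr \bigl( \phi \, \xi_n(v_n) \cdots \xi_1(v_1) \bigr).
\]
In particular, $\Ext^n_A(X,Y) = 0$ if $X_0 = 0$ or $Y_n = 0$.
\end{Lem}

\begin{proof}
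The space $C^m(X,Y)$ has one summand for each chain $i_0 < \cdots < i_m$ of
vertices.
So $C^{n+1} = 0$ and
$C^n = \Hom_k(V_n \otimes \cdots \otimes V_1 \otimes X_0, Y_n)$.
The trace identifies the dual of $C^n$ with
$V_n \otimes \cdots \otimes V_1 \otimes \Hom_k(Y_n,X_0)$.
The summands of $C^{n-1}$ are indexed by the omitted vertex $i$.
For $0 < i < n$, an element $\Phi$ annihilates the image of this summand
precisely if it is killed by the multiplication $V_{i+1} \otimes V_i \to A$.
For $i = 0$ and $i = n$ one gets the two conditions \eqref{cycle}.
\end{proof}

Thus $\Ext^n$ between given modules depends only on the quadratic relations.
We use these to prescribe the cycles, and we then use longer relations to
restrict the modules.

Let $S$ have the finite set of generators $\mathcal X$, with
$c \in \mathcal X$, and a finite list of relations
$\rho = \sum_{x,y \in \mathcal X} \rho_{xy}\,xy$.
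In what follows $l$ runs through $\{0,1,2\}$, and $\kappa = (i,j)$ runs
through the pairs with $0 \leq i < j \leq 2$.
Let $U$ be the vector space with basis consisting of symbols $a_{xl}$ for
$x \in \mathcal X$, and $b_{\rho\kappa l}$.
Let $R \subseteq U \otimes U$ be spanned by the elements
\[
r_{x\kappa} = \delta_{xc}\,(a_{cj} \otimes a_{ci} - a_{ci} \otimes a_{cj})
+ \sum_{\rho,y,l} \bigl( \rho_{yx}\, b_{\rho\kappa l} \otimes a_{yl}
+ \rho_{xy}\, a_{yl} \otimes b_{\rho\kappa l} \bigr),
\]
where $x \in \mathcal X$ and $\kappa = (i,j)$.
Let $P$ be a vector space with basis $p_0,p_1$.

Consider the grid $\Gamma = \{0,1,2\} \times \{0,1\}^{n-2}$.
Its edges raise one coordinate by one, and the {\it height} of a point is the
sum of its coordinates.
Edges in the first direction are called {\it horizontal}.
The other edges are {\it vertical}, and we label their $n-2$ directions by
$3,\ldots,n$.
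A {\it row} consists of two consecutive horizontal edges.
The {\it first row} starts at height $0$, and the {\it last row} ends at
height $n$.
Attach a copy of $U$ to each horizontal edge and a copy of $P$ to each
vertical edge.
For $n=3$ the picture is as follows, with the points labelled by their
heights:
\[
\xymatrix{
0 \ar[r]^U \ar[d]_P & 1 \ar[r]^U \ar[d]_P & 2 \ar[d]^P \\
1 \ar[r]_U & 2 \ar[r]_U & 3.
}
\]
Identifying points of equal height gives a quiver $Q$ with vertices
$0,\ldots,n$, whose arrows are the basis vectors of the attached spaces.
Let $\widetilde A$ be the quotient of $kQ$ by the following quadratic
relations:
\begin{itemize}
\item[(R1)] for each row, the copy of $R$ on its two edges;
\item[(R2)] for each square of $\Gamma$, the commutativity relations
$v \otimes w - w \otimes v$, where $v$ belongs to the space on one pair of
parallel sides and $w$ to the space on the other pair.
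\end{itemize}
Let $I$ be the ideal of $\widetilde A$ generated by
\begin{itemize}
\item[(I1)] all arrows $b_{\rho\kappa l}$;
\item[(I2)] all paths of length two whose edges are not consecutive in
$\Gamma$;
\item[(I3)] the elements $\sum_{x,y} \rho_{xy}\, a_{xj}a_{yi}$ on the last
row, for all $\rho$ and all $i,j \in \{0,1,2\}$.
\end{itemize}
Since $0$ is a source and $n$ is a sink, $e_nIe_0$ is an ideal.
We define
\[
A = A_n(S,c) = \widetilde A/e_nIe_0
\qquad \text{and} \qquad
B = \widetilde A/I.
\]
So $B$ is a quotient of $A$.
The space $e_nIe_0$ is spanned by the elements (I1)--(I3), multiplied on both
sides by paths so as to have length $n$.
Thus if the $\rho_{xy}$ are integers, we have an explicit presentation of $A$
with integer coefficients which does not depend on $k$.
Since $n \geq 3$, the quadratic relations of $A$ are spanned by (R1) and
(R2).

Let $\pi$ be a path in $\Gamma$ from height $0$ to height $n$.
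Sorting the factors by direction, while keeping the two horizontal ones in
their order, identifies the tensor product of the spaces along $\pi$ with
$U \otimes U \otimes P^{\otimes (n-2)}$.
For an element $w$ of this space, write
$w_\pi \in V_n \otimes \cdots \otimes V_1$ for its copy along $\pi$.
Let $\pi_0$ be the path which runs through the first row and then in the
directions $3,\ldots,n$, in this order.
Let $\sgn(\pi)$ be the sign of the shuffle which turns $\pi_0$ into $\pi$.
For $r \in R$ and $q \in P^{\otimes (n-2)}$ put
\[
[r,q] = \sum_\pi \sgn(\pi)\,(r \otimes q)_\pi.
\]

\begin{Lem}\label{koszul}
For $A = A_n(S,c)$, the space $K$ is spanned by the elements $[r,q]$.
In particular, $\gldim(A) = n$.
\end{Lem}

\begin{proof}
The relations (R1) and (R2) involve only pairs of consecutive edges, and each
such pair belongs to exactly one row or square.
So an element of $K$ has the form $\sum_\pi w(\pi)_\pi$.
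Such a sum lies in $K$ precisely if $w(\pi) = -w(\pi')$ whenever $\pi$ and
$\pi'$ differ by a square, and $w(\pi) \in R \otimes P^{\otimes (n-2)}$
whenever $\pi$ contains a row.
Any two paths are connected by a sequence of such squares, which gives the
first claim.
Since $R \neq 0$, Lemma \ref{top} shows that $\Ext^n_A$ does not vanish on
the simple modules at $0$ and $n$.
\end{proof}

The next lemma explains the arrows $b_{\rho\kappa l}$.
They force the maps $Y_n \to X_0$ in a cycle to behave like the generators
of $S$.

\begin{Lem}\label{closing}
Each cycle for $(X,Y)$ can be written as
\[
\Phi = \sum_{x,\kappa,q} [r_{x\kappa},q] \otimes \phi_x^{\kappa q},
\]
where $q$ runs through the standard basis of $P^{\otimes (n-2)}$.
For all $\rho$, $\kappa$, $q$ and $l$ we have
\[
\sum_{x,y} \rho_{xy}\, a_{xl}\,\phi_y^{\kappa q} = 0
\qquad \text{and} \qquad
\sum_{x,y} \rho_{xy}\, \phi_x^{\kappa q}\, a_{yl} = 0.
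\]
In the first equation $a_{xl}$ lies on the first edge of the first row and
acts on $X$.
In the second equation $a_{yl}$ lies on the second edge of the last row and
acts on $Y$.
\end{Lem}

\begin{proof}
The expression for $\Phi$ comes from Lemma \ref{koszul}.
A path $\pi$ is determined by its last $n-1$ edges, and also by its first
$n-1$ edges.
So the conditions \eqref{cycle} hold for each $\pi$ separately.
In the first condition take $\pi = \pi_0$ and the coefficient of the basis
tensor formed by $q$ and $b_{\rho\kappa l}$.
This is the first equation.
The second condition, for a path which ends with the last row, gives the
second equation in the same way.
\end{proof}


\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}


We keep the notation of Section \ref{sec:construction}, and write $S_s$ for
the part of degree $s$ of $S$.
Given linear maps $\alpha_y: Z \to Z'$ for $y \in \mathcal X$, we say that a
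linear map $g: S_s \to Z$ {\it extends along} $(\alpha_y)$ if there is a
linear map $g': S_{s+1} \to Z'$ with $g'(yu) = \alpha_y g(u)$ for all
$y \in \mathcal X$ and $u \in S_s$.

\begin{Lem}\label{extend}
Suppose that $g$ extends along $(\alpha_y)$ to $g'$.
Let $\beta_x: Z' \to Z''$ be linear maps with
$\sum_{x,y} \rho_{xy}\,\beta_x\alpha_y = 0$ for all $\rho$.
Then $g'$ extends along $(\beta_x)$.
\end{Lem}

\begin{proof}
As $S$ is quadratic, $S_{s+2}$ is the quotient of $S_1 \otimes S_{s+1}$ by
the elements $\sum \rho_{xy}\, x \otimes yu$ with $u \in S_s$.
The map $x \otimes u' \mapsto \beta_x g'(u')$ vanishes on them.
\end{proof}

Let $X$ be a $B$-module.
Call $g: S_s \to X_0$ {\it admissible} if, for each $l$, it extends along the
maps $(a_{yl})_y$ on the first edge of the first row.
Let $\mathcal C$ be the set of all arrows $a_{cl}$, $p_0$ and $p_1$, on all
edges.
For $m \geq 0$ define
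\begin{align*}
F^mX_0 &= \operatorname{span}\{ g(c^s) \mid s \geq m,\
g: S_s \to X_0 \text{ admissible} \}, \\
F^mX_i &= \sum_{\alpha \in \mathcal C \cap V_i} \alpha\, F^mX_{i-1}
\qquad (1 \leq i \leq n).
\end{align*}
These are decreasing filtrations, functorial in $X$, and the arrows in
$\mathcal C$ preserve them.
Since $\mathcal X$ is a basis of $S_1$, each map $S_0 \to X_0$ is admissible.
So $F^0X_0 = X_0$.
If $c^N = 0$, then $F^N = 0$ for every $B$-module.

\begin{Lem}\label{shift}
Let $X$ and $Y$ be $B$-modules, and write a cycle for $(X,Y)$ as in
Lemma \ref{closing}.
Then $\phi_c^{\kappa q}(F^mY_n) \subseteq F^{m+3}X_0$ for all $\kappa$, $q$
and $m$.
\end{Lem}

\begin{proof}
Write $\phi_x = \phi_x^{\kappa q}$.
By (I2) and (R2), a path of length $n$ with arrows in $\mathcal C$ is either
zero in $B$ or equal to a path $a_{cj}a_{ci}w$.
Here $w$ is a product of $n-2$ vertical arrows, and the other two arrows lie
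on the last row.
So $F^mY_n$ is spanned by elements
\[
z = a_{cj}a_{ci}w\, g(c^s)
\]
with $s \geq m$ and $g: S_s \to Y_0$ admissible.

Let $g'$ be the extension of $g$ along $(a_{yi})_y$ on the first row.
Let $w'$ be the vertical path parallel to $w$ which starts at the middle
point of the first row.
By (R2) we have $a_{yi}w = w'a_{yi}$.
Hence $wg$ extends to $g_1 = w'g'$ along the maps $(a_{yi})_y$ on the first
edge of the last row.

Now apply Lemma \ref{extend} three times.
By (I3), the map $g_1$ extends along $(a_{xj})_x$ to
$g_2: S_{s+2} \to Y_n$.
By the second equation of Lemma \ref{closing}, the map $g_2$ extends along
$(\phi_x)_x$ to $g_3: S_{s+3} \to X_0$.
By the first equation, $g_3$ is admissible.
Since $\phi_c(z) = g_3(c^{s+3})$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Let $c^N = 0$.
By Proposition \ref{criterion} and \eqref{chain}, it suffices to show that
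$A$ satisfies $(V_n)$.

(1) For an $A$-module $X$ put
\[
X' = Ae_0X, \qquad X'' = \{ x \in X' \mid e_nAx = 0 \}, \qquad
\overline X = X'/X''.
\]
Since $e_nIe_0$ acts as zero on $X$, we have $IX' \subseteq X''$.
So $\overline X$ is a $B$-module.
The functors $X \mapsto X'_i$ and $X \mapsto \overline X_i$ are coherent.
The admissible maps $S_s \to \overline X_0$ form the kernel of a natural map
\[
\Hom_k(S_s,\overline X_0) \to
\Hom_k(\operatorname{Ker}(S_1 \otimes S_s \to S_{s+1}), \overline X_1)^3,
\]
and only $s < N$ contributes to the filtrations.
Hence the functors $X \mapsto F^m\overline X_i$ are coherent as well, and
they vanish for $m \geq N$.
Choose $M$ by Lemma \ref{coherent} for all these functors.

Let $\varepsilon_1,\ldots,\varepsilon_n$ be $M$-exact sequences as in
\eqref{seqs}, and write $X = X^0$ and $Y = X^n$.
We get exact sequences $\varepsilon_i'$ and $\overline\varepsilon_i$,
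together with morphisms
$\varepsilon_i \leftarrow \varepsilon_i' \to \overline\varepsilon_i$.
Let $\eta$, $\eta'$ and $\overline\eta$ be the three Yoneda products, all
formed over $A$.

(2) We claim that $\overline\eta = 0$.
Each $F^m$ is exact on $\overline\varepsilon_i$.
So we can choose sections which preserve the filtrations at all vertices.
The filtration of $\overline{X^i}$ is the one induced from $\overline{E^i}$.
Thus the resulting maps $\xi_i(\alpha)$ preserve the filtrations for all
$\alpha \in \mathcal C$.
Moreover $\xi_i(b_{\rho\kappa l}) = 0$, since $\overline{E^i}$ is a
$B$-module.

Let $\Phi$ be a cycle for $(\overline X,\overline Y)$.
By Lemma \ref{top} and the form of the $r_{x\kappa}$, the value of $\Phi$ on
$\overline\eta$ is a signed sum of traces of maps
\[
\phi_c^{\kappa q}\,\xi_n(\alpha_n) \cdots \xi_1(\alpha_1):
\overline X_0 \to \overline X_0
\qquad (\alpha_1,\ldots,\alpha_n \in \mathcal C).
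\]
By Lemma \ref{shift} such a map sends $F^m\overline X_0$ into
$F^{m+3}\overline X_0$.
As $F^0\overline X_0 = \overline X_0$ and $F^N\overline X_0 = 0$, it is
nilpotent and has trace zero.
So all cycles vanish on $\overline\eta$, which proves the claim.

(3) Consider the natural maps
\[
\Ext^n_A(X',Y') \to \Ext^n_A(X',\overline Y)
\qquad \text{and} \qquad
\Ext^n_A(X,Y) \to \Ext^n_A(X',Y).
\]
Both are injective by Lemma \ref{top}, since $Y''_n = 0$ and $(X/X')_0 = 0$.
The first sends $\eta'$ to the pullback of $\overline\eta$, so $\eta' = 0$.
The second sends $\eta$ to the pushout of $\eta'$, so $\eta = 0$.
\end{proof}

For the lower bounds we follow Oppermann \cite{O}: the tangent vectors of a
family of modules at a general point satisfy the hypothesis of
Lemma \ref{ghost}.

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Let $E$ be a finite-dimensional $S$-module on which $c^3$ has non-zero trace.

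(1) Put $O = k[t_1,\ldots,t_n]$ and $t_0 = 1$.
Place a copy of $E \otimes O$ at each point of $\Gamma$, and let $L_i$ be the
sum of the copies at height $i$.
An arrow maps the copy at the start of its edge to the copy at the end, and
is zero on the other copies.
On a horizontal edge let $a_{xl}$ act as $x \otimes t_l$, and let
$b_{\rho\kappa l}$ act as zero.
On a vertical edge of direction $s$ let $p_0$ act as $1$ and $p_1$ as $t_s$.
All elements in (R1), (R2) and (I1)--(I3) act as zero.
So $L$ is an $A \otimes O$-module which is free of finite rank over $O$.

For $\lambda \in k^n$ let $X$ be the specialization of $L$ at $\lambda$, and
put $\lambda_0 = 1$.
For $1 \leq i \leq n$ let $O_i$ be the quotient of $O$ by
$(t_i - \lambda_i)^2$ and the $t_j - \lambda_j$ with $j \neq i$.
We get exact sequences
\[
\varepsilon_i: \quad 0 \to X \to L \otimes_O O_i \to X \to 0,
\]
whose cocycles $\xi_i$ are the derivatives of the action with respect to
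$t_i$.

(2) We claim that $\varepsilon_n \cdots \varepsilon_1 \neq 0$ for each
$\lambda$.
Put $u_i = a_{ci} - \lambda_i a_{c0}$ for $i = 1,2$, and let
$q = \bigotimes_{s=3}^n (p_1 - \lambda_s p_0)$.
For $x \in \mathcal X$ let
\[
r_x = r_{x,(1,2)} - \lambda_1 r_{x,(0,2)} + \lambda_2 r_{x,(0,1)},
\]
and let $b_{\rho l}$ be the same linear combination of the
$b_{\rho\kappa l}$.
Then
\[
r_x = \delta_{xc}\,(u_2 \otimes u_1 - u_1 \otimes u_2)
+ \sum_{\rho,y,l} \bigl( \rho_{yx}\, b_{\rho l} \otimes a_{yl}
+ \rho_{xy}\, a_{yl} \otimes b_{\rho l} \bigr).
\]
We have $X_n = E = X_0$, so we can define
$\Phi = \sum_x [r_x,q] \otimes x$, where the last $x$ denotes the action on
$E$.

The elements $u_1$, $u_2$, $b_{\rho l}$ and the factors of $q$ act as zero on
$X$.
The remaining terms in \eqref{cycle} combine to tensors with a factor
$\lambda_l \sum_{x,y} \rho_{xy}\,xy$, which is zero on $E$.
So $\Phi$ is a cycle.
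Now $\xi_1$ and $\xi_2$ vanish on vertical arrows, and for $s \geq 3$ the
cocycle $\xi_s$ vanishes on all arrows outside direction $s$.
Thus only $\pi_0$ contributes to the value of $\Phi$ on
$\varepsilon_n \cdots \varepsilon_1$.
We have $\xi_i(b_{\rho l}) = 0$ and $\xi_i(u_j) = \delta_{ij}c$ for
$i,j \in \{1,2\}$, and $\xi_s(p_1 - \lambda_s p_0) = 1$ in direction $s$.
So this value is $\pm\tr(c^3) \neq 0$.

Regard $L$ also as a $T(A)$-module via $T(A) \to A$.
The product is then non-zero in $\Ext^n_{T(A)}(X,X)$, as one sees by
restricting to the subalgebra $A$.

(3) Let $\Lambda$ be $A$ or $T(A)$, let $G$ be a complex of finitely
generated projective $\Lambda$-modules, and let $j \in \mathbb Z$.
Then $C = \Hom_\Lambda(G,L)$ is a complex of finitely generated free
$O$-modules.
Choose $0 \neq f_j \in O$ such that $\cok(d^{j-1})$ and $\cok(d^j)$ become
free after inverting $f_j$.
Over $O[f_j^{-1}]$ the exact sequence
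\[
0 \to H^j(C) \to \cok(d^{j-1}) \to C^{j+1} \to \cok(d^j) \to 0
\]
splits.
Therefore $W \mapsto H^j\Hom_\Lambda(G,L \otimes_O W) = H^j(C \otimes_O W)$
is an exact functor on $O[f_j^{-1}]$-modules.
So if $f_j(\lambda) \neq 0$, each $\varepsilon_i$ induces the zero map
\[
H^j\Hom_\Lambda(G,X) \to H^{j+1}\Hom_\Lambda(G,X).
\]

(4) Assume first that $k$ is infinite.
Let $G$ be a bounded complex of projective $A$-modules.
Only finitely many $j$ matter in (3).
So for a suitable $\lambda$ the morphisms
\begin{equation}\label{ghosts}
X \stackrel{\varepsilon_1}{\longrightarrow} X[1]
\stackrel{\varepsilon_2}{\longrightarrow} \cdots
\stackrel{\varepsilon_n}{\longrightarrow} X[n]
\end{equation}
are annihilated by $\Hom(G[j],-)$ for all $j$.
By (2) and Lemma \ref{ghost} we have $X \notin \langle G \rangle_n$.
Hence $\dim \Db(A) \geq n$.

Suppose that $\wdim(\Lambda) \leq n+1$, with a module $M$ as in the
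definition.
Then in $\Db(\Lambda)$ each module is a summand of an object built from $n$
objects of $\add(\bigoplus_{|j| \leq n} M[j])$.
Apply (3) to a projective resolution of $M$ and the degrees $|j| \leq 2n$.
For a suitable $\lambda$, Lemma \ref{ghost} shows that the composite
\eqref{ghosts} is zero, contradicting (2).
Hence $\wdim(\Lambda) \geq n+2$.

If $k$ is finite, choose $\lambda$ over a sufficiently large finite extension
$k'$, and argue over $\Lambda \otimes k'$ with $G \otimes k'$ or
$M \otimes k'$.
Since $k'$ is separable over $k$, the $\Lambda \otimes k'$-module $X$ is a
summand of $X \otimes_k k'$.
So a way of building $X$ over $\Lambda$ yields one over $\Lambda \otimes k'$,
and the same conclusions hold.

Finally, let $k$ be uncountable, and let $M$ be a $T(A)$-module.
Apply (3) to a complete resolution of $M$, and choose $\lambda$ with
$f_j(\lambda) \neq 0$ for all $j \in \mathbb Z$.
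In $\stmd(T(A))$ the morphisms \eqref{ghosts} are then annihilated by all
$\Hom(M[j],-)$, and their composite is non-zero by (2).
Hence $\dim \stmd(T(A)) \geq n$.

The opposite inequalities, and the value of $\rdim(T(A))$, follow from
$\gldim(A) = n$ and \eqref{chain}.
\end{proof}


\section{Proof of Theorem \ref{mainthm} and
Corollary \ref{maincor}}\label{sec:main}


We consider deterministic Turing machines which start on the empty tape and
have two halting states, one accepting and one rejecting.
The accepting machines and the rejecting machines are recursively
inseparable.
That is, no algorithm terminates on every machine and answers `yes' for all
accepting ones and `no' for all rejecting ones, see \cite[\S 7.7]{Ro}.
The next lemma uses Post's encoding of machines by semigroups \cite{P}.
The use of finite quotients in this context goes back to Gurevich \cite{G}.

\begin{Lem}\label{turing}
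From a Turing machine one can compute a quadratic presentation of an algebra
$S$, with integer coefficients, and a generator $c$, such that over each
field the following hold:
\begin{itemize}
\item[(1)] If the machine rejects, then $c$ is nilpotent;
\item[(2)] If the machine accepts, then $c$ acts as an idempotent of rank one
on some finite-dimensional $S$-module.
\end{itemize}
\end{Lem}

\begin{proof}
Take as letters the states, the tape symbols including the blank $\square$,
and an end marker $h$.
A {\it configuration} is a word $huqvh$, where $q$ is a state and $u,v$ are
words in the tape symbols.
Suppose that in state $q$ the machine reads $a$, writes $a'$ and enters $q'$.
If it moves right, we take the rule $qa \to a'q'$.
If it moves left, we take the rules $bqa \to q'ba'$ for all tape symbols $b$,
and $hqa \to hq'\square a'$.
For each non-halting state $q$ we add $qh \to q\square h$.

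At most one rule applies to a given configuration, and no rule shortens a
word.
Applying a rule to a configuration in either direction gives a configuration.
Let $H$ be the monoid defined by these rules.
Let $w = hq_0h$ be the initial configuration, and let $S'$ be the quotient of
$kH$ by the ideal generated by the rejecting state.
If the machine rejects, then $w = 0$ in $S'$.

Suppose that the machine accepts, with final configuration $w_\infty$.
If two configurations differ by one rule and one of them leads to $w_\infty$,
then so does the other, by determinism.
So each word which equals $w$ in $H$ leads to $w_\infty$.
Such a word is no longer than $w_\infty$ and does not contain the rejecting
state.
Thus $w$ has only finitely many factors in $H$, and the rejecting state is
not among them.
The elements of $H$ which are not factors of $w$ span an ideal of $kH$.
The quotient by this ideal is a finite-dimensional $S'$-module $E$ on which
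$w$ acts non-trivially.

For any machine, let $S''$ be obtained from $S'$ by adjoining generators $t$
and $c$ with the relations $c = tw$ and $c^2 = c$.
Introducing further generators for subwords, we can present $S''$ by
relations of degree at most two, one of which is $c^2 = c$.
To define $S$, adjoin a generator $z$ which commutes with all generators, and
multiply each monomial in these relations by the power of $z$ which makes it
quadratic.
Then $S/(z-1) = S''$, and $S[z^{-1}] \cong S''[z,z^{-1}]$, where a generator
$x \neq z$ corresponds to $xz$.

If the machine rejects, then $c = 0$ in $S''$.
So $cz^m = 0$ in $S$ for some $m$, and the relation $c^2 = cz$ gives
$c^{m+1} = 0$.
If the machine accepts, choose $e \in E$ and $f \in DE$ with $f(we) = 1$.
Let $t$ act on $E$ by $v \mapsto f(v)e$.
Then $c = tw$ is an idempotent of rank one.
Thus $E$ is an $S''$-module, and hence an $S$-module.
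\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
From a machine compute $(S,c)$ by Lemma \ref{turing}, and then the integer
presentation of $A = A_n(S,c)$ given in Section \ref{sec:construction}.
If the machine rejects, all four conditions hold by Theorem \ref{thm2}(1).
If it accepts, then $c^3$ has trace one on some module, and all four
conditions fail by Theorem \ref{thm2}(2).
So an algorithm for any one of them would separate the accepting machines
from the rejecting ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Take $n=3$ in the previous proof.
We always have $\rdim(T(A)) \leq 5$, with equality if the machine accepts.
If $\rdim(T(A)) = 5$ for some rejecting machine, then (2) holds with
$\Lambda = T(A)$.
Otherwise the condition $\rdim(T(A)) = 5$ separates the accepting machines
from the rejecting ones, and (1) holds.
\end{proof}

\noindent
{\em Remark.}
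If ZFC is consistent, then there is a layered algebra $A$ of length three
over $\mathbb Q$ for which ZFC neither proves nor refutes $\dim \Db(A) = 3$.
Indeed, ZFC proves the correct answer for each algebra which comes from a
halting machine.
If it decided all cases, a search through its proofs would separate the
accepting machines from the rejecting ones.


\section{An Example}\label{sec:example}


Let $n = 3$ and $\mu \in k$, and let $S$ have one generator $c$ and the one
relation $\rho = \mu c^2$.
Dropping the indices $c$ and $\rho$, the space $U$ has the twelve basis
vectors $a_l$ and $b_{\kappa l}$.
The quiver of $A = A_3(S,c)$ is
\[
\xymatrix{0 \ar[r]^{14} & 1 \ar[r]^{26} & 2 \ar[r]^{14} & 3,}
\]
where the labels count the arrows.
The space $R$ is spanned by the three elements
\[
a_j \otimes a_i - a_i \otimes a_j
+ \mu \sum_l (b_{\kappa l} \otimes a_l + a_l \otimes b_{\kappa l}),
\qquad \kappa = (i,j).
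\]

(1) Let $\mu = 0$.
Then $S = k[c]$, and we can take $E = k$ with $c$ acting as $1$.
The family $L$ consists of modules with dimension vector $(1,2,2,1)$,
parametrized by an affine chart of $\mathbb P^2 \times \mathbb P^1$.
We get $\dim \Db(A) = 3$ and $\rdim(T(A)) = 5$.

(2) Let $\mu \neq 0$.
The same family of modules exists, but the product of its three tangent
vectors is now zero.
More generally, consider a cycle for a pair $(X,Y)$ of $B$-modules.
By Lemma \ref{closing} its maps $\phi^{\kappa q}$ vanish on the images of the
arrows $a_l$ which end in the vertex $3$, and hence on $F^0Y_3$.
So all the maps whose traces occur in the proof of Theorem \ref{thm2}(1) are
zero.
We get $\dim \Db(A) \leq 2$ and $\wdim(T(A)) \leq 4$, although $A$ still has
global dimension three.

Here one step of the filtration is enough.
In general the proof uses as many steps as the nilpotency index of $c$, and
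by Lemma \ref{turing} this index is not bounded by any computable function of
the presentation of $S$.


\begin{thebibliography}{CCWX}

\bibitem[An]{An}
D. J. Anick,
{\it Diophantine equations, Hilbert series, and undecidable spaces},
Ann. of Math. 122 (1985), 87--112.

\bibitem[A1]{A1}
M. Auslander,
{\it Representation dimension of Artin algebras},
Queen Mary College Mathematics Notes, London, 1971.

\bibitem[A2]{A2}
M. Auslander,
{\it Coherent functors},
Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem[CCWX]{CCWX}
L. Chen, Z. Chen, Y. Wen, W. Xia,
{\it Auslander-Reiten translation and the representation dimension of tame
algebras}, arXiv:2611.41684.

\bibitem[C]{C}
J. D. Christensen,
{\it Ideals in triangulated categories: phantoms, ghosts and skeleta},
Adv. Math. 136 (1998), 284--339.

\bibitem[E]{E}
A. Elagin,
{\it Calculating dimension of triangulated categories: path algebras, their
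tensor powers and orbifold projective lines}, arXiv:2004.04694.

\bibitem[EL]{EL}
A. Elagin, V. A. Lunts,
{\it Three notions of dimension for triangulated categories},
arXiv:1901.09461.

\bibitem[EHIS]{EHIS}
K. Erdmann, T. Holm, O. Iyama, J. Schr\"oer,
{\it Radical embeddings and representation dimension},
Adv. Math. 185 (2004), 159--177.

\bibitem[G]{G}
Yu. Gurevich,
{\it The word problem for certain classes of semigroups} (Russian),
Algebra i Logika 5 (1966), no. 5, 25--35.

\bibitem[H]{H}
D. Happel,
{\it Triangulated categories in the representation theory of
finite-dimensional algebras},
London Math. Soc. Lecture Note Series 119, Cambridge University Press, 1988.

\bibitem[IT]{IT}
K. Igusa, G. Todorov,
{\it On the finitistic global dimension conjecture for Artin algebras},
Fields Inst. Commun. 45 (2005), 201--204.

\bibitem[I]{I}
O. Iyama,
{\it Finiteness of representation dimension},
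Proc. Amer. Math. Soc. 131 (2003), 1011--1014.

\bibitem[KK]{KK}
H. Krause, D. Kussin,
{\it Rouquier's theorem on representation dimension}, arXiv:math/0505055.

\bibitem[MR]{MR}
C. Manolescu, N. Rozenblyum,
{\it Undecidability problems for semifree DG algebras}, arXiv:2605.08122.

\bibitem[OA]{OA}
OpenAI,
{\it An algebra of infinite little finitistic dimension},
preprint, 2026, github.com/openai/math.

\bibitem[O]{O}
S. Oppermann,
{\it Lower bounds for Auslander's representation dimension},
Duke Math. J. 148 (2009), 211--249.

\bibitem[P]{P}
E. L. Post,
{\it Recursive unsolvability of a problem of Thue},
J. Symbolic Logic 12 (1947), 1--11.

\bibitem[Ro]{Ro}
H. Rogers,
{\it Theory of recursive functions and effective computability},
McGraw-Hill, 1967.

\bibitem[R1]{R1}
R. Rouquier,
{\it Representation dimension of exterior algebras},
Invent. Math. 165 (2006), 357--367.

\bibitem[R2]{R2}
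R. Rouquier,
{\it Dimensions of triangulated categories},
J. K-Theory 1 (2008), 193--256.

\end{thebibliography}

\end{document}
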